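\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\partial}
\newcommand{\alg}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\leg}{\Lambda}
\newcommand{\Ho}{\mathrm H}

\begin{document}

\title[Irreversible Lagrangian surgery]{The geography of irreversible Lagrangian surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagrangian surgery on an immersed, Maslov-$0$, exact Lagrangian filling of genus $g$ with $p$ double points preserves $g+p$. We determine exactly which collections of genera and indices occur among the fillings of a Legendrian knot that have action-$0$ double points and a given value of $g+p$. Apart from finiteness and the constraint from the Thurston--Bennequin number, closure under surgery is the only restriction. Our obstruction allows arbitrary actions at all double points of index other than $1$. As a consequence, for all $g\geq1$ and $p\geq0$ there is a filling that does not arise from Lagrangian surgery, although its boundary bounds a smooth surface of genus $g-1$ with $p+1$ double points. For $g\geq2$ the boundary can be chosen to have no Maslov-$0$, exact filling with these numbers, whatever the actions and indices.
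\end{abstract}

\maketitle

\section{Introduction}

A knot bounds many immersed surfaces in the $4$-ball, and one can ask which pairs $(g,p)$ occur as their genus and number of double points. Resolving a double point always leads from $(g-1,p+1)$ to $(g,p)$. The opposite trade can be obstructed, as it is for the knot $7_4$ \cite{OS}; see also \cite{MP}.

We study this question for Legendrian knots in $\R^3_{\mathrm{std}}$. Throughout, a {\bf filling} of a knot is a connected, immersed, Maslov-$0$, exact Lagrangian filling with transverse double points. Lagrangian surgery replaces a double point of index $0$ and action $0$ by a handle. Capovilla-Searle, Legout, Limouzineau, Murphy, Pan and Traynor \cite[Theorem 1.8]{CLLMPT} proved that this cannot always be reversed: for all $g\geq1$ and $p\geq0$, some filling of genus $g$ with $p$ double points does not arise from surgery. For $g=p$ they also gave examples, with double points of index $1$, in which a smooth surface of genus $g-1$ with $p+1$ double points exists.

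Their method replaces the double points by Hopf links, and so requires every double point to have action $0$. This leaves three questions. Can surgery be irreversible, with no smooth obstruction, for every $(g,p)$, and in particular for an embedded filling? Can double points of positive action be excluded? Is there any relation, other than surgery, between fillings with the same value of $g+p$?

\subsection{The geography of immersed fillings}
A {\bf type} is a finite multiset of non-negative integers. The type of a filling consists of the absolute values of the indices of its double points. If a filling of $\leg$ has genus $g$ and $p$ double points, $q$ of them of odd index, then
\begin{equation}\label{eq:tb}
tb(\leg)=2(g+p)-4q-1.
\end{equation}
This standard formula is recovered in Section~\ref{sec:fam}. Let $\T_m(\leg)$ be the set of types of the fillings of $\leg$ that satisfy $g+p=m$ and have only action-$0$ double points.

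\begin{theorem}\label{thm:main}
Let $m\geq0$ and let $\T$ be a nonempty set of types. There is a Legendrian knot $\leg$ with $\T_m(\leg)=\T$ if and only if
\begin{enumerate}
\item[(a)] $\T$ is finite and its elements have at most $m$ entries;
\item[(b)] all elements of $\T$ have the same number $q$ of odd entries;
\item[(c)] $\T$ is closed under deleting an entry $0$.
\end{enumerate}
Moreover, $\leg$ can be chosen so that $\T$ contains the type of every filling with $g+p=m$ whose index-$1$ double points have action $0$, the other actions being arbitrary. When $q=0$, this covers all fillings with $g+p=m$.
\end{theorem}

Taking types all of whose entries equal $2$ gives a statement with no hypothesis on actions or indices.

\begin{corollary}\label{cor:genera}
For every nonempty $G\subset\{0,\dots,m\}$ there is a Legendrian knot that has a filling of genus $g$ with $m-g$ double points if and only if $g\in G$.
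\end{corollary}

\subsection{Irreversible surgery with no smooth obstruction}
Following \cite[Definition 3.3]{CLLMPT}, a filling {\bf arises from surgery} if it is obtained from another filling by surgery at a double point of index $0$ and action $0$, with the remaining indices and actions unchanged.

\begin{theorem}\label{thm:reverse}
Let $g\geq1$ and $p\geq0$, and let $i_1,\dots,i_p\geq0$ be integers. There is a Legendrian knot $\leg$ with the following properties.
\begin{enumerate}
\item It has a filling $F_g^p$ of genus $g$, with action-$0$ double points of indices $i_1,\dots,i_p$, that does not arise from surgery.
\item It bounds a smoothly immersed, oriented surface of genus $g-1$ with $p+1$ double points, as many of them negative as in $F_g^p$.
\item Suppose that all $i_j$ are even. If $g\geq2$, then $\leg$ has no filling of genus $g-1$ with $p+1$ double points, whatever their actions and indices. If $g=1$, then no such filling has a double point of index $0$, whatever the actions.
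\end{enumerate}
\end{theorem}

\begin{remark}
The smooth surface in (2) comes from an immersed Lagrangian disk with double points of index $2$. This is why (3) is weaker for $g=1$. We do not know whether, in that case, all Lagrangian disks can be excluded while a smooth one exists. We also do not treat index-$1$ double points of positive action, for which the Legendrian lift need not have an augmentation.
\end{remark}

\subsection{Families of augmentations}
We replace the count of augmentations in \cite{CLLMPT} by a count of parameters. A filling with $d$ double points of index $0$ induces a polynomial family of augmentations with $d$ parameters (Proposition~\ref{prop:family}). The construction rests on work of Pan and Rutherford \cite{PR}. The accompanying bound on linearized homology is a form of the Seidel isomorphism \cite{Ekh12, DRlift}; compare \cite{CDGG} for Floer theory of immersed Lagrangians and \cite{Pez} for generating families. For embedded fillings, Gao and Rutherford \cite{GR} used injective algebraic families of augmentations as an obstruction.

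Sabloff, Vela-Vick, Wong and Wu \cite{SVWW} constructed knots having prescribed linearized homologies, up to a correction in degree $0$, among possibly others. Here we must both fix the genus and exclude all other types. We use a winding number one pattern that can be pinched to its core with several different Maslov potentials, modeled on the two disk fillings of $m(9_{46})$. We then clasp the pinch sites together so that only prescribed combinations survive.

\vspace{0.1in}
\noindent{\bf Outline:} Section~\ref{sec:bg} collects the results that we quote. Section~\ref{sec:fam} constructs the family of augmentations of a filling. Section~\ref{sec:rib} describes the pieces from which our knots are built, and Section~\ref{sec:ex} assembles them and proves the theorems.

\section{Legendrian contact homology}\label{sec:bg}

All Legendrians carry $\Z$-valued Maslov potentials. We write $\alg(K)$ for the Chekanov--Eliashberg DGA of $K$ over $\Z_2$ \cite{Che, EES07}, and $\F$ for the algebraic closure of $\Z_2$. Augmentations are graded and take values in $\F$.

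\subsection{Double points and Hopf links}
We use the conventions of \cite[Section 2]{CLLMPT}. The action and index of a double point are the length and degree of the corresponding Reeb chord of the Legendrian lift. An action-$0$ double point has index $i\geq0$ if the two ways of separating the sheets of the lift give chords of degrees $i$ and $-i$. Double points of even index are positive, and those of odd index are negative.

The Hopf link $\leg_\Ho^k$ is the union of the max $tb$ unknot and a small Reeb push-off whose potential is raised by $k+1$. It bounds two Lagrangian disks that meet in one point, of action $0$ and index $|k|$. Its DGA has generators $a_1,a_2$ of degree $1$ and $b_1,b_2$ of degrees $k,-k$, with $\dd a_1=b_1b_2$ and $\dd a_2=b_2b_1$ \cite[Example 4.1]{CLLMPT}.

\subsection{Augmentations}
Let $P_\e(t)$ be the Poincar\'e polynomial of the linearized homology $LCH^\e_*$. For a knot, $P_\e(-1)=tb$, and $P_\e(t)-t$ is invariant under $t\mapsto t^{-1}$ by Sabloff duality \cite{EES09, NRSSZ}.

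\begin{definition}
A {\bf $d$-parameter family} on $K$ is a DGA map
$$\e:\alg(K)\to\Z_2[u_1,\dots,u_d],$$
with the target in degree $0$. It gives an augmentation $\e_u$ for each $u\in\F^d$. The family is {\bf faithful} if no two of the $\e_u$ are DGA homotopic. It is {\bf $q$-bounded} if, for every $u$, the groups $LCH_j^{\e_u}$ with $j$ odd and $j\neq1$ have total dimension at most $2q$.
\end{definition}

A Legendrian isotopy induces a homotopy equivalence of DGAs. It therefore carries families to families, preserving faithfulness and linearized homology.

\subsection{Mixed complexes}
Let $K=K^0\sqcup K^1$, and let $\alpha,\beta$ be augmentations of $K^0,K^1$. Extending them by zero on mixed chords gives an augmentation of $K$. The chords from $K^0$ to $K^1$ span a direct summand $C(K;\alpha,\beta)$ of its linearized complex, with homology $H(K;\alpha,\beta)$. We write $K_f$ for the push-off of a Legendrian $K$ by a small function $f$.

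\begin{enumerate}
\item[(L1)] $H(K;\alpha,\beta)$ depends only on the homotopy classes of $\alpha$ and $\beta$. An isotopy from $Y=Y^0\sqcup Y^1$ to $Z=Z^0\sqcup Z^1$ induces homotopy equivalences $\Psi_i:\alg(Y^i)\to\alg(Z^i)$ with $H(Y;\alpha\Psi_0,\beta\Psi_1)\cong H(Z;\alpha,\beta)$. This is invariance with the link grading \cite{Mis, EES07, BC}.
\item[(L2)] Let $2\leg=\leg\cup\leg_f$, for a knot $\leg$ and a small Morse function $f>0$. Then $\dim H_j(2\leg;\e,\e)=\dim LCH^\e_{-j}(\leg)$ \cite[Corollary 5.6]{NRSSZ}.
\item[(L3)] Let $S$ be a closed, connected Legendrian surface, and let $F>0$ be a small generic Morse function with a single local minimum $y$. The chords from $S$ to $S_F$ are the critical points of $F$, in degree one less than the Morse index, and a copy $b^+$ of each chord $b$ of $S$. For suitable auxiliary data, the differential of $C(S\cup S_F;\alpha,\beta)$ is the Morse differential on critical points, and for $|b|=0$ the coefficient of $y$ in $\dd b^+$ is $\alpha(b)+\beta(b)$. See \cite[Theorem 3.6]{EES09} and the proof of \cite[Proposition 3.2]{BG}.
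\end{enumerate}

\subsection{Conical surfaces}
For a link $K\subset J^1\R$ and a function $h(s)>0$, let $h\cdot K\subset J^1\R^2$ be the surface whose front consists of the points $(s,x,h(s)z)$ with $(x,z)$ in the front of $K$. After a translation in the symplectization, a filling of $\leg$ lifts to a Legendrian $\Sigma\subset J^1(\R_{>0}\times\R)$ that equals $s\cdot\leg$ for $s\geq1$. We compute DGAs of surfaces by Morse flow trees \cite{Ekh07}. The following facts are from \cite{EK, PR}.

\begin{enumerate}
\item[(L4)] Where a surface has the form $h\cdot K$, flow trees move in the direction in which $h$ decreases. No tree crosses a non-degenerate minimum of $h$, and the chords over that minimum generate a copy of $\alg(K)$.
\item[(L5)] Suppose that $\Sigma$ is embedded. Its chords generate a DGA $\alg(\Sigma)$, and there is a DGA map $f_\Sigma:\alg(\leg)\to\alg(\Sigma)$. Form $\overline\Sigma$ by replacing the end with $h\cdot\leg$, where $h$ has one maximum and then ends at a minimum. Then $\alg(\overline\Sigma)$ is a mapping cylinder of $f_\Sigma$. If $\Sigma'$ is conical Legendrian isotopic to $\Sigma$, there is a DGA map $\varphi:\alg(\Sigma')\to\alg(\Sigma)$ with $\varphi f_{\Sigma'}$ homotopic to $f_\Sigma$.
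\end{enumerate}

\section{Families of augmentations from immersed fillings}\label{sec:fam}

For a filling $L$ of genus $g$ and type $\sigma$, set
$$P_L(t)=t+2g+\sum_{i\in\sigma}(t^i+t^{-i}).$$

\begin{proposition}\label{prop:family}
Let $L$ be a filling of a knot $\leg$ whose index-$1$ double points have action $0$, and let $d$ be the number of its index-$0$ double points. There is a $d$-parameter family $\e$ on $\leg$ such that
\begin{enumerate}
\item $P_{\e_u}\leq P_L$ coefficientwise, for all $u\in\F^d$;
\item if equality holds for all $u$, then $\e$ is faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
We close up the lift of $L$ to a surface $S$ and compare two positions of a translated copy of $S$. In the first position the mixed chords are those of $2\leg$. In the second they are the intersections of $L$ with a push-off.

Perturb $L$ so that its lift $\Sigma$ is embedded, separating each index-$1$ double point so that its chord has degree $-1$. Then $\B=\alg(\Sigma)$ has no generator of degree $1$. Sending its degree $0$ generators to $u_1,\dots,u_d$ and the others to $0$ therefore defines a DGA map $\gamma:\B\to\Z_2[u_1,\dots,u_d]$.

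\textit{Step 1: a closed surface.} Let $\ell_-$ and $\ell_+$ be the least and greatest chord lengths of $\leg$. Let $C$ exceed the height of the front of $\Sigma\cap\{s\leq1\}$. Let $\Sigma'$ be the image of $\Sigma$ under a dilation $(s,x,z)\mapsto(\lambda s,x,\lambda z)$ that makes all its chords longer than $2C$. Choose $R>\lambda>1$ with $R\ell_->2C$.

Form $\overline\Sigma$ and $\overline{\Sigma'}$ using the same function $h$, with $h(s)=s$ for $s\leq R+1$, with minimum at $s_1$, and with $h\geq R$ on $[R,s_1]$. Let $S$ be the union of $\overline\Sigma$ and the reflection of $\overline{\Sigma'}$ in $\{s=s_1\}$. Extending $h$ symmetrically, we have $S=h\cdot\leg$ over $I=[1,2s_1-R]$. The chords of $\Sigma$ are shorter than $C$, and all other chords of $S$ are longer than $2C$.

By (L4), $\alg(S)$ is the pushout of $\alg(\overline\Sigma)$ and $\alg(\overline{\Sigma'})$ over $\alg(\leg)$. By (L5), $f_\Sigma$ extends over both mapping cylinders, and over the first it extends by the identity of $\B$. So $\alg(S)$ retracts onto $\B$, and $\gamma$ extends to a family on $S$.

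For a function $\phi(s)$, let $S+\phi$ be obtained by adding $\phi$ to the front of $S$. Call $\phi>0$ {\bf admissible} if
\begin{itemize}
\item outside the interior of $I$, it exceeds the height of the front of $S$ over $s$;
\item on $I$, the ratio $\phi/h$ crosses $[\ell_-,\ell_+]$ exactly twice, with nonzero derivative.
\end{itemize}
An intersection of $S$ and $S+\phi$ over $I$ would give a chord length $\ell$ of $\leg$ with $\phi=h\ell$ and $\phi'=h'\ell$. Then $\ell$ would be a critical value of $\phi/h$. Hence $S\cup(S+\phi)$ is embedded for admissible $\phi$. The admissible functions form a path-connected set, so all these links are Legendrian isotopic.

\textit{Step 2: the first position.} Fix a small Morse function $f>0$ on $\leg$, and a closed interval $I_1$ around $s_1$ containing no other critical point of $h$. Choose an admissible $\psi$ such that $c=\psi/h$ is a small constant near $s_1$ and is non-decreasing in $|s-s_1|$. Take $|\psi'|$ so large outside $I_1$ that the Lagrangian projections of $S$ and $S+\psi$ are disjoint there. Let
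$$Y=S\cup(S_{F'}+\psi),$$
where $F'$ is small and equals $hf$ over $I$.

Over $I_1$, a chord from $Y^0$ to $Y^1$ is a critical point, with positive value, of a function $h(s)\big(z^1(x)-z^0(x)+c(s)\big)$. Both factors are then positive and non-decreasing in $|s-s_1|$, and $h'\neq0$ for $s\neq s_1$. So all such chords lie over $s_1$. Near $s_1$ we have $Y=h\cdot2\leg$. By (L4),
\begin{equation}\label{eq:Y}
C(Y;\alpha,\beta)=C\big(2\leg;\alpha|_{\alg(\leg)},\beta|_{\alg(\leg)}\big).
\end{equation}
Adding $\psi$ does not change the differences between the sheets of one component, and $F'$ is small. Thus $\alg(Y^1)=\alg(Y^0)$, compatibly with the subalgebras $\alg(\leg)$.

\textit{Step 3: the second position.} Let $\phi=C$ for $s\leq R$. Continue $\phi$ as a convex function such that $\phi$ and $\phi'$ are very large for $s\geq R+1$. Since $s\phi'-\phi$ is non-decreasing, $\phi/s$ first decreases and then increases. As $C>\ell_+$ and $C/R<\ell_-$, the function $\phi$ is admissible.

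Choose a small Morse function $F>0$ on $S$ that equals $sf$ for $1\leq s\leq R+1$. Arrange that it has a single local minimum $y$, lying in $\{s<1\}$, and that its other critical points in $\{s<1\}$ are $2g$ saddles. Let
$$Z=S\cup(S_F+\phi).$$
The Lagrangian projections of the two components are disjoint for $s\geq R+1$. For $1\leq s\leq R+1$ they meet only where $\phi'(s)$ is the length of a chord from $\leg_f$ to $\leg$, so that $\phi'(s)\geq\ell_-/2$. At such a point the height of $Z^1$ above $Z^0$ is
$$\phi-s\phi'\leq C-R\phi'<0.$$
Hence all chords from $Z^0$ to $Z^1$ lie in $\{s<1\}$, where every intersection of the projections gives one. They are $y$, the saddles, and two chords $b^\pm$ for each chord $b$ of $\Sigma$. Here $b^\pm$ has degree $\pm|b|$ and length close to $C\pm\ell(b)$. So the generators of $C(Z;\alpha,\beta)$ are counted by $P_L(t^{-1})$.

The signed counts of these generators for $Y$ and $Z$ agree, which gives $tb(\leg)=P_L(-1)$. This is \eqref{eq:tb}, and it uses no hypothesis on $L$.

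Let $\Psi_0,\Psi_1$ be as in (L1). Put $\alpha=\gamma\Psi_0$, a family on both $Y^0$ and $Y^1$, and define $\e=\alpha|_{\alg(\leg)}$. For each $v\in\F^d$ choose an augmentation $\beta_v$ of $Z^1$ with $\beta_v\Psi_1$ homotopic to $\alpha_v$. By \eqref{eq:Y},
\begin{equation}\label{eq:seidel}
H(2\leg;\e_u,\e_v)\cong H(Z;\gamma_u,\beta_v).
\end{equation}
Taking $u=v$ and applying (L2) proves (1).

\textit{Step 4: faithfulness.} Fix an augmentation $\beta$ of $Z^1$. We claim that all augmentations $\zeta$ of $S$ for which $C(Z;\zeta,\beta)$ has zero differential agree on $\B$.

Compare $Z$ with $Z_0=S\cup S_F$, whose components have the same DGAs as those of $Z$. In a flow tree of $Z$ from $b^+$ to a chord longer than $C$, every mixed edge has height greater than $C$. Subtracting $C$ identifies these trees with the trees of $Z_0$ that contribute to $\dd b^+$. Both kinds stay in $\{s\leq1\}$ by (L4). So if $C(Z;\zeta,\beta)$ has zero differential, then $\dd b^+=0$ in $C(Z_0;\zeta,\beta)$ for every chord $b$ of $\Sigma$.

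Call a chord of $Z_0$ short if its length is less than $3C/2$. The short chords are the critical points of $F$ and the copies of the chords of $\Sigma$. Passing to the auxiliary data of (L3) creates no chords. It changes the DGA by an isomorphism that respects the link grading and, by action, preserves both the short chords and the span of the critical points. In particular it induces isomorphisms $\theta_0,\theta_1$ of the short subalgebras of the two components, independent of $\zeta$ and $\beta$.

The saddles are cycles, because $F$ has a single minimum. Thus the differential of the short mixed complex vanishes in degree $0$ for our data, and hence also for the data of (L3). That statement gives $\zeta\theta_0(b)=\beta\theta_1(b)$ for each degree $0$ chord $b$ of $\Sigma$, which proves the claim.

Now suppose that equality holds in (1) and that $\e_u$ is homotopic to $\e_v$. By \eqref{eq:seidel}, (L1) and (L2), both $C(Z;\gamma_u,\beta_v)$ and $C(Z;\gamma_v,\beta_v)$ have homology of dimension $P_L(1)$. This is their number of generators, so both differentials vanish. The claim gives $\gamma_u|_\B=\gamma_v|_\B$, that is, $u=v$.
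\end{proof}

\section{Ribbons, clasps and switches}\label{sec:rib}

\subsection{Ribbons}
A {\bf ribbon} in a link consists of two strands of the following form. One is a Legendrian arc. The other is its push-off by $w_0+\delta w_1$, with potential greater by $1$. The function $w_0\geq0$ vanishes on a subarc, the {\bf spine}, and increases away from it. The function $w_1>0$ has one critical point, a minimum on the spine. The rest of the link avoids a standard neighborhood containing the two strands, so the width $\delta$ can be made as small as we like by an isotopy.

A ribbon $e$ has one short chord, of degree $0$, and we write $\e(e)$ for the value of $\e$ on it. {\bf Pinching} $e$ resolves this crossing of the Lagrangian projection; in the front it is the usual pinch move. The two halves of a pinched ribbon can be retracted along the spine. Different ribbons always have disjoint spines.

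\begin{lemma}\label{lem:pinch}
Let $K'$ be obtained from $K$ by pinching ribbons $e_1,\dots,e_k$.
\begin{enumerate}
\item There is an embedded, Maslov-$0$, exact Lagrangian cobordism from $K'$ to $K$ made of $k$ saddles.
\item A family $\e$ on $K$ with all $\e(e_i)=1$ descends to a family on $K'$ with the same linearized homology in degrees other than $0,1$. The new family is faithful if $\e$ is.
\item If $K'$ is stabilized, then $\e(e_1)\cdots\e(e_k)=0$ for every augmentation $\e$ of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first one ribbon, with chord $c$. The saddle cobordism is constructed in \cite{EHK, DR}. By \cite[Theorem 1.1]{DR}, its DGA map $\Phi:\alg(K)\to\alg(K')$ is surjective with kernel generated by $c-1$.

So $\e=\e'\Phi$ for a unique family $\e'$. The linearization of $\Phi$ is surjective with kernel spanned by $c$, which has degree $0$. A homotopy between $\e'_u$ and $\e'_v$ pulls back to one between $\e_u$ and $\e_v$. This proves (2) for one ribbon.

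Let $c'$ be the chord of another ribbon. A nontrivial disk with positive puncture at $c'$ would project onto a definite part of one of the two quadrants at $c'$ that lie outside that ribbon. This is impossible, since its energy is $O(\delta)$. Hence $\Phi(c')=c'$, and we may pinch the ribbons one at a time.

The quoted theorem holds because a single disk contributes to $\Phi(c)$ and $\Phi$ is triangular on the other chords. Weight the disks by a rank one local system on the saddle that is trivial on $K$ and gives this disk the weight $\lambda\in\F^*$. The kernel is then generated by $c-\lambda$. So if all $\e(e_i)\neq0$, the DGA of $K'$ twisted by some local system has an augmentation. For a stabilized link this is impossible, since some generator has a unit as its differential \cite{Che}. This proves (3).
\end{proof}

\begin{lemma}\label{lem:thin}
Suppose that the spines are in general position. There is $A>0$ such that, for all small $\delta$, every chord other than the ribbon chords is longer than $A$, and the following holds. If an immersed polygon with convex corners has area less than $A$, and at most three of its corners are not at ribbon chords, then it is a triangle running along one ribbon, with the chord of that ribbon as a vertex.
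\end{lemma}

\begin{proof}
Take $A$ smaller than all chord lengths and all areas of regions in the diagram with $\delta=0$. The polygon can then cover only regions that lie between the two strands of a ribbon. It cannot turn from one ribbon into another at a crossing: it would cover three quadrants at a vertex, hence also the fourth, which lies in a large region. So it is a strip along one ribbon. Each end of the strip is either the ribbon chord or a transverse segment with two corners. At most one end is the ribbon chord, and by hypothesis at most one is a segment.
\end{proof}

\subsection{Connectors}
The next lemma turns links into knots. It is a version of the familiar behavior of satellites of stabilized knots; compare \cite{NR}.

\begin{lemma}\label{lem:connect}
Any two components of a link $K'$ can be joined by a ribbon $e$, compatibly with the potentials, so that pinching $e$ gives back $K'$ and every family on the new link has $\e(e)=1$.
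\end{lemma}

\begin{proof}
Take as spine a Legendrian arc from a right cusp of one component to a left cusp of the other. A Reidemeister I move makes the parities of the potentials at the two cusps agree. Stabilizing the arc then makes the potentials agree. We use at least one stabilization, and represent it in the Lagrangian projection by a loop whose area $\ell$ is much smaller than all other areas and chord lengths. Take $\delta\ll\ell$.

The loop gives four chords of length $\ell+O(\delta)$. Let $a$ be the self-crossing of the lower strand, and let $c$ be the ribbon chord. The negative corners of a polygon contributing to $\dd a$ are at $c$, except for at most one at another of the four chords. If this exception occurs, the area is $O(\delta)$, so the polygon has a corner at $c$ by Lemma~\ref{lem:thin}. The only polygon with no negative corner is the loop, because the opposite quadrant at $a$ leads into a region of area much greater than $\ell$.

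Thus $\dd a\equiv1$ modulo $c$, and no augmentation vanishes on $c$. A polynomial over $\Z_2$ with no zero in $\F^d$ equals $1$.
\end{proof}

\subsection{Clasps}
Let $X\subset\{x<0\}$ and $V\subset\{x>0\}$ be links containing ribbons $e$ and $f$, respectively. By Reidemeister I moves, create a right cusp on the spine of $e$ and a left cusp on the spine of $f$, the first with potential $N$ greater than the second. By Reidemeister II moves, bring the cusps face to face at $\{x=0\}$. Finally push them slightly through one another, so that the two upper branches cross and the two lower branches cross. We call the result a {\bf clasp of degree $N$}.

Each clasp creates eight chords between $X$ and $V$. Four of them go from $V$ to $X$; they have degrees $N-1,N,N,N+1$, and their lengths differ by $O(\delta)$. The other four have the opposite degrees. When we make several clasps, we give them different heights and slopes, so that no other mixed chords appear.

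Only the last move in the construction fails to be an isotopy. If $e$ or $f$ is pinched, it can be retracted from the place where that move happens. Hence {\it pinching either ribbon undoes the clasp}.

A clasp of degree $N\geq3$ is {\bf isolated} if no mixed chord other than its own has degree in $[N-2,N+2]$.

\begin{lemma}\label{lem:clasp}
Suppose that no mixed chord of $X\cup V$ has degree $0$, and that $e$ and $f$ are joined by $q+1$ isolated clasps. Let $\e$ be a $q$-bounded family on $X\cup V$. If one of the polynomials $\e(e)$, $\e(f)$ is $0$, then the other is $1$.
\end{lemma}

\begin{proof}
Otherwise $\e_u(e)=\e_u(f)=0$ for some $u\in\F^d$. Since $\e_u$ vanishes on mixed chords, the chords from $V$ to $X$ span a direct summand of its linearized complex. For degree reasons, the four such chords of an isolated clasp span a direct summand in turn.

Consider a polygon with its positive corner at one of these four and a negative corner at another. Its area is $O(\delta)$, and its other corners are at ribbon chords. By Lemma~\ref{lem:thin} it has a corner at the chord of $e$ or of $f$, so it contributes $0$. All four chords therefore survive in homology, and two of them have odd degree greater than $1$. The $q+1$ clasps give $2q+2$ such classes, contradicting $q$-boundedness.
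\end{proof}

\subsection{The switch pattern}
We write fronts as words, read from left to right, with positions numbered from the top. The letters $l_i$, $r_i$ and $\sigma_i$ denote a left cusp, a right cusp and a crossing at positions $i,i+1$. Besides planar isotopy, we use the Reidemeister moves
$$l_i\sigma_{i-1}r_i=1,\qquad l_{i+1}\sigma_i\sigma_{i+1}=l_i,\qquad \sigma_{i+1}\sigma_ir_{i+1}=r_i.$$
Consider the three-strand tangle
$$Q=l_3\,l_5\,\sigma_2\sigma_1\,\sigma_4\sigma_3\,\sigma_6\sigma_5\,r_4\,r_2.$$
It consists of three arcs $A,B,C$. With subscripts denoting the potential, its strands from top to bottom are as follows.
$$\begin{array}{ll}
\text{left end:}&C_2,A_1,A_0\\
\text{before the crossings:}&C_2,A_1,B_2,B_1,C_1,C_0,A_0\\
\text{after the crossings:}&B_2,C_2,C_1,A_1,A_0,B_1,C_0\\
\text{right end:}&B_2,B_1,C_0
\end{array}$$
A cusp joining the two lower strands on the right absorbs $Q$:
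\begin{align*}
Qr_2&=l_3l_5\sigma_2\sigma_1\sigma_4\sigma_3(\sigma_6\sigma_5r_6)r_4r_2
=l_3\sigma_2\sigma_1(l_5\sigma_4r_5)\sigma_3r_4r_2\\
&=(l_3\sigma_2\sigma_3)\sigma_1r_2r_2=(l_2\sigma_1r_2)r_2=r_2.
\end{align*}
Up to planar isotopy, $Q$ is invariant under rotation of the front by $\pi$. So we have the two isotopies
\begin{equation}\label{eq:absorb}
Qr_2=r_2,\qquad l_1Q=l_1.
\end{equation}

Now take $2n+1$ parallel circles in $J^1S^1$, labeled $0,\dots,2n$ from the bottom, and give strand $k$ the potential $k$. The {\bf switch pattern} $W_n$ is obtained by inserting $Q_1\cdots Q_n$, where $Q_k$ is a copy of $Q$ on strands $2k-2,2k-1,2k$. Over disjoint intervals in the rest of the circle, form ribbons $e_1,\dots,e_{2n}$, with $e_k$ between strands $k-1$ and $k$. For $0\leq a\leq n$ let
$$E(a)=\{e_{2k-1}:k\leq a\}\cup\{e_{2k}:k>a\}.$$

\begin{lemma}\label{lem:switch}
\begin{enumerate}
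\item $W_n$ is connected.
\item Pinching $E(a)$ gives, up to isotopy in $J^1S^1$, the zero section with potential $2a$ together with $n$ split max $tb$ unknots.
\item Pinching $e_k$ and $e_{k+1}$ gives a stabilized link.
\end{enumerate}
\end{lemma}

\begin{proof}
Strand $2k-1$ meets only $Q_k$, and joins its arcs $A$ and $B$. So $Q_k$ acts on the even strands as the transposition of $2k-2$ and $2k$. The product of these transpositions is a cycle, which proves (1).

For (2), slide the right cusp of $e_1$ to the left until it reaches $Q_1$, and absorb $Q_1$ by \eqref{eq:absorb}. The right cusp of $e_3$ can then absorb $Q_2$, and so on up to $Q_a$. In the same way the left cusps of $e_{2n},\dots,e_{2a+2}$ absorb $Q_n,\dots,Q_{a+1}$. What remains is strand $2a$ and $n$ disjoint fronts, each with two cusps and no crossings.

In (3), strand $k$ runs directly from a left cusp joining it to one neighbor to a right cusp joining it to the other. This is a zigzag.
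\end{proof}

When we clasp these ribbons, we keep the moving cusps away from the gaps between consecutive ribbons. Then (3) remains true in the clasped link.

\section{Knots with prescribed fillings}\label{sec:ex}

Let $\T$ satisfy (a)--(c) of Theorem~\ref{thm:main}. If $m=0$ the max $tb$ unknot has the required properties, so assume $m\geq1$.

\subsection{The construction}
List the elements $\tau_1,\dots,\tau_r$ of $\T$ so that the numbers $g_\nu=m-|\tau_\nu|$ are non-increasing. Write each $\tau_\nu$ with its odd entries last, and put $g_\nu$ extra zeros in front. This gives $m$-tuples $(i_1(\nu),\dots,i_m(\nu))$. By (b), the parity of $i_j(\nu)$ does not depend on $\nu$. So we can choose strictly increasing integer sequences $a_j(\nu)$ and $a'_j(\nu)$, with $a_j(1)=a'_j(1)=0$, such that
\begin{equation}\label{eq:shift}
i_j(\nu)=i_j(1)+2a_j(\nu)-2a'_j(\nu).
\end{equation}
Let $M$ be the largest of their terms. For $j\leq g_1$, let $\nu(j)$ be the last $\nu$ with $g_\nu\geq j$. Thus $j\leq g_\nu$ if and only if $\nu\leq\nu(j)$.

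Let $X\subset\{x<0\}$ be the split union of the Hopf links $\leg_\Ho^{i_j(1)}$, $1\leq j\leq m$. Assign the sequence $a_j$ to the upper component of the $j$th link and $a'_j$ to the lower one. Write $a_J$ for the sequence assigned to a component $J$. For $j\leq g_1$ we have $i_j(1)=0$, so there is a ribbon $x_j$ between the two components. Pinching it gives a max $tb$ unknot.

Let $V\subset\{x>0\}$ be the split union of $r$ copies of the satellite of the max $tb$ unknot with pattern $W_1$. Call the two ribbons of the $\kappa$th copy $f_\kappa$ and $f'_\kappa$. We pinch $f'_r$ once and for all.

Below, to {\bf tie} two ribbons means to join them by $q+1$ clasps. All clasps are given distinct degrees, which are positive multiples of $10(M+1)$.
\begin{enumerate}
\item Tie $x_j$ to $f_{\nu(j)}$ for each $j\leq g_1$. Call the result $K_1$.
\item In a very thin neighborhood of each component $J$ of $X$, replace $J$ by its satellite with pattern $W_{a_J(r)}$. Place the tangles and the ribbons $e^J_k$ of the pattern in $\{x<0\}$, away from the clasps. Call the result $K_2$.
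\item For every $J$, every $\kappa<r$ and every $k$ with
\begin{equation}\label{eq:block}
a_J(\kappa)<k\leq a_J(\kappa+1),
\end{equation}
tie $e^J_{2k}$ to $f_\kappa$, and tie $e^J_{2k-1}$ to $f'_\kappa$. Call the result $K_3$.
\item Apply Lemma~\ref{lem:connect} repeatedly until the link is a knot $\leg$.
\end{enumerate}
In $K_3$, a clasp of degree $N$ from step (1) contributes only mixed chords whose degrees have absolute value between $N-1$ and $N+2M+1$. So no mixed chord has degree $0$, and the clasps from step (3) are isolated.

For $1\leq\nu\leq r$, let $E_\nu$ be the following set of ribbons of $K_3$: the set $E(a_J(\nu))$ in each satellite, the $f_\kappa$ with $\kappa<\nu$, and the $f'_\kappa$ with $\nu\leq\kappa<r$.

\begin{lemma}\label{lem:state}
\begin{enumerate}
\item Pinching $E_\nu$ gives a link isotopic to the link $K(\nu)$ obtained from $K_1$ as follows. Remove the clasps on the $x_j$ with $j>g_\nu$, pinch the ribbons of $V$ that lie in $E_\nu$, raise the potential of each $J$ by $2a_J(\nu)$, and add split max $tb$ unknots.
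\item In $K(\nu)$, each $x_j$ with $j\leq g_\nu$ is a ribbon, tied by isolated clasps to the unpinched ribbon $f_{\nu(j)}$. Pinching all these $x_j$ gives a split union $H(\nu)$ of max $tb$ unknots and the Hopf links $\leg_\Ho^i$, $i\in\tau_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ and $\kappa$ satisfy \eqref{eq:block}. If $\kappa<\nu$, then $f_\kappa$ and $e^J_{2k-1}$ lie in $E_\nu$. If $\kappa\geq\nu$, then $f'_\kappa$ and $e^J_{2k}$ do. So every clasp from step (3) is undone, and we may pinch $E_\nu$ in $K_2$ instead. Apply Lemma~\ref{lem:switch}(2) near each $J$. For $g_\nu<j\leq g_1$ we have $\nu(j)<\nu$, so $f_{\nu(j)}$ is pinched and the clasps on $x_j$ are undone. This proves (1).

By \eqref{eq:shift}, the $j$th Hopf link has become $\leg_\Ho^{i_j(\nu)}$. For $j\leq g_\nu$ we have $i_j(\nu)=0$, so $x_j$ is still a ribbon, and the degrees of its clasps have changed by at most $2M$. Pinching these ribbons undoes all remaining clasps and turns the first $g_\nu$ Hopf links into unknots. In each of the $r$ pieces of $V$ exactly one ribbon is pinched, so each is an unlink by Lemma~\ref{lem:switch}(2).
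\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:exist}
For each $\nu$, the knot $\leg$ has a filling of genus $g_\nu$ and type $\tau_\nu$ whose double points all have action $0$.
\end{proposition}

\begin{proof}
Fill each unknot of $H(\nu)$ by a disk, and each Hopf link by two disks meeting in an action-$0$ double point. Then attach the cobordism from $H(\nu)$ to $\leg$ given by Lemmas~\ref{lem:pinch}(1) and~\ref{lem:state}.

It remains to find the genus. By Lemma~\ref{lem:switch}, pinching $E(a)$ and filling the $n$ unknots gives an annulus from the zero section to $W_n$. So in the filling of $K_3$, every component bounds a disk, except for $g_\nu$ pairs of components that bound annuli. Each connector joins two different boundary components. The filling of $\leg$ is therefore connected and has genus $g_\nu$.
\end{proof}

\begin{proposition}\label{prop:obstruct}
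Let $L$ be a filling of $\leg$ with $g+p=m$ whose index-$1$ double points have action $0$. Then the type $\sigma$ of $L$ lies in $\T$.
\end{proposition}

\begin{proof}
By \eqref{eq:tb} and Proposition~\ref{prop:exist}, $\sigma$ has exactly $q$ odd entries. Let $d$ be its number of zeros, and let $\e$ be the family of Proposition~\ref{prop:family}. Since $P_{\e_u}\leq P_L$, this family is $q$-bounded. We first show that it descends to some $H(\nu)$. We keep the name $\e$ along the way; by Lemma~\ref{lem:pinch}(2), the family stays $q$-bounded.

By Lemma~\ref{lem:connect}, $\e$ descends to $K_3$. By Lemmas~\ref{lem:pinch}(3) and~\ref{lem:switch}(3), we have
$$\e(f_\kappa)\,\e(f'_\kappa)=0\quad(\kappa<r),\qquad \e(e^J_k)\,\e(e^J_{k+1})=0$$
in the integral domain $\Z_2[u_1,\dots,u_d]$.

Fix $\kappa<r$, and let $(J,k)$ range over the pairs satisfying \eqref{eq:block}. Suppose that $\e(f_\kappa)=0$. Then $\e(e^J_{2k})=1$ by Lemma~\ref{lem:clasp}. Hence $\e(e^J_{2k-1})=0$, and the same lemma gives $\e(f'_\kappa)=1$. The case $\e(f'_\kappa)=0$ is symmetric. So one of the following holds for all these pairs $(J,k)$:
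$$\text{(i) }\ \e(f_\kappa)=\e(e^J_{2k-1})=1,\qquad\qquad \text{(ii) }\ \e(f'_\kappa)=\e(e^J_{2k})=1.$$
If (ii) held for $\kappa$ and (i) for $\kappa+1$, then $k=a_J(\kappa+1)$ would give $\e(e^J_{2k})\e(e^J_{2k+1})=1$, a contradiction. So there is $\nu$ such that (i) holds for $\kappa<\nu$ and (ii) holds for $\kappa\geq\nu$. In other words $\e=1$ on $E_\nu$, and $\e$ descends to $K(\nu)$.

Let $j\leq g_\nu$. In $K(\nu)$ the ribbon $f'_{\nu(j)}$ has already been pinched, so pinching $f_{\nu(j)}$ would give a stabilized link. Hence $\e(f_{\nu(j)})=0$, and Lemma~\ref{lem:clasp} gives $\e(x_j)=1$. So $\e$ descends to $H(\nu)$.

We now compare $\sigma$ with $\tau_\nu$. For $j\neq0,1$, the dimension of $LCH_j^{\e_u}(\leg)$ can be computed on $H(\nu)$, where it is the multiplicity of $|j|$ in $\tau_\nu$. By Sabloff duality, the odd part of $LCH^{\e_u}(\leg)$ then has total dimension $2q+1$. This is the sum of the odd-degree coefficients of $P_L$. Since $P_{\e_u}\leq P_L$ and $P_{\e_u}(-1)=P_L(-1)$, we conclude that $P_{\e_u}=P_L$ for all $u$. Thus $\sigma$ and $\tau_\nu$ have the same nonzero entries. Moreover, $\e$ is faithful by Proposition~\ref{prop:family}(2), and so is the family on $H(\nu)$.

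Let $d_\nu$ be the number of zeros in $\tau_\nu$. In the standard split diagram of $H(\nu)$, the only chords of degree $0$ are the chords $b_1,b_2$ of the copies of $\leg_\Ho^0$. So faithfulness gives an injective polynomial map
$$\F^d\longrightarrow\{(b_1,b_2)\in\F^2:b_1b_2=0\}^{d_\nu}.$$
The target has dimension $d_\nu$, so $d\leq d_\nu$. Hence $\sigma$ is obtained from $\tau_\nu$ by deleting zeros, and $\sigma\in\T$ by (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:exist} and~\ref{prop:obstruct} show that (a)--(c) are sufficient, and they give the statement about arbitrary actions. If $q=0$, then by \eqref{eq:tb} no filling of $\leg$ with $g+p=m$ has a double point of odd index, so the hypothesis on index $1$ is empty.

Conversely, let $\T=\T_m(\leg)$ for some knot $\leg$. Condition (b) follows from \eqref{eq:tb}, and (c) is Lagrangian surgery \cite[Proposition 3.1]{CLLMPT}. Suppose that $i>0$ is an entry of an element of $\T$. By \cite[Theorem 1.1]{CLLMPT}, there is an embedded, Maslov-$0$, exact cobordism to $\leg$ from a union of Hopf links that includes $\leg_\Ho^i$. Such a cobordism preserves linearized homology in negative degrees \cite[Proposition 1.6]{CLLMPT}, so $\leg$ has a chord of degree $-i$. The entries are therefore bounded, which gives (a).
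\end{proof}

\subsection{Proof of Theorem~\ref{thm:reverse}}
Let $m=g+p$ and $\tau=\{i_1,\dots,i_p\}$. Let $\tau'$ be the type with $m$ entries that has the same odd entries as $\tau$ and whose other entries all equal $2$. Let $\T$ consist of $\tau'$, $\tau$, and the types obtained from $\tau$ by deleting zeros. Take $\leg$ as in Theorem~\ref{thm:main}, and let $F_g^p$ be a filling of genus $g$ and type $\tau$ with action-$0$ double points.

If $F_g^p$ arose from surgery, then $\tau\cup\{0\}$ would lie in $\T$. But the only element of $\T$ with more than $p$ entries is $\tau'$, which contains no $0$. This proves (1).

A filling of type $\tau'$ is a disk with $g+p$ double points, at least $g$ of which have index $2$ and so are positive. Resolving $g-1$ of these smoothly proves (2).

Finally, suppose that all $i_j$ are even. Then every filling of genus $g-1$ with $p+1$ double points has its type in $\T$, so that type is $\tau'$. This forces $g=1$ and all indices to be $\pm2$, which proves (3). \qed

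\end{document}
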